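\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sW}{\mathsf W}
\newcommand{\veps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\area}{\operatorname{Area}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

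\title[Reciprocal geodesics at all scales]{The exact range of the pair correlation law\\ for angles of reciprocal geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The angles of reciprocal geodesics of norm at most $Q$ have mean spacing of order $Q^{-2}$, and their pair correlation at that scale is known. We determine all scales $\delta$ and all arc lengths $\eta$ for which the pair correlation law remains valid. On the modular surface the necessary and sufficient condition is $\eta^2\min\{\delta Q^4,Q^2\}\to\infty$. The law thus extends down to the smallest gap, which has exact order $Q^{-4}$. Necessary and sufficient conditions are given for every lattice containing an involution, arithmetic or not. At the mean spacing, the error term for the modular surface is reduced to $O(Q^{4/3+\veps})$.
\end{abstract}

\maketitle

\section{Introduction}

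Let $\Gamma$ be a lattice in $G=\mathrm{PSL}_2(\R)$ containing the half-turn $z\mapsto-1/z$ of the upper half-plane $\HH$. The basic example is $\mathrm{PSL}_2(\Z)$. Every point $p$ of the orbit $\OO=\Gamma i$ is then the center of a half-turn $\iota_p\in\Gamma$. A geodesic through two points of $\OO$ therefore projects to a closed geodesic which coincides with its own reverse. Such \emph{reciprocal geodesics} were counted by Sarnak \cite{Sar} on the modular surface, and by Erlandsson and Souto \cite{ES} in general. We study the angles between those passing through the image of $i$.

For $p\ne i$ let $r_p=d(i,p)$ and $\|p\|^2=2\cosh r_p$. Let $\theta_p\in\R/2\pi\Z$ be the angle from the upward vertical at $i$ to the ray $[i,p]$. Denote by $V$ the area of $\Gamma\backslash\HH$ and by $w$ the order of the stabilizer of $i$, and set $\varrho=1/(2wV)$. By Nicholls \cite{Ni}, a fixed arc $I$ contains asymptotically $\varrho|I|Q^2$ of the angles $\theta_p$ with $p\in\OO$ and $\|p\|\le Q$. For $0<\delta\le1$ define
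\[
\NN_I(Q,\delta)=\#\big\{(p,q)\in(\OO\setminus\{i\})^2:\ \|p\|,\|q\|\le Q,\ \theta_p\in I,\ \theta_q-\theta_p\in(0,\delta]\big\}.
\]
The \emph{pair correlation law} states that this number is asymptotic to
\[
\MM_I(Q,\delta)=\varrho|I|Q^2\,R_2(\varrho\delta Q^2),
\]
where, with $f_+=\max\{f,0\}$,
\begin{equation}\label{R2}
\begin{split}
R_2(\varrho\xi)&=\frac1\pi\sum_{q\in\OO\setminus\{i\}}\Psi_\xi(e^{r_q}),\\
\Psi_\xi(L)&=\int_{-\sqrt L}^{\sqrt L}\bigg(L-\frac{2(L^2-1)|v|}{\xi(1+v^2)}\bigg)_{\!+}\frac{dv}{L^2+v^2}.
\end{split}
\end{equation}

The law is known when both $I$ and $\delta Q^2$ are fixed. Boca, Pa\c sol, Popa and Zaharescu \cite{BPPZ} proved it for the modular group and a quadrant $I$, with error $O(Q^{47/24+\veps})$. There $\varrho=\frac3{4\pi}$, and $R_2$ is their $R_2^{\mathfrak A}$. A formula for all lattices and base points was conjectured in \cite{BPZ} and proved by Kelmer and Kontorovich \cite{KK}, with error $O(Q^{2-(1-s_1)/13+\veps})$. Here $s_1\in(\frac12,1)$ is such that $s_1(1-s_1)$ is the least eigenvalue of $\Gamma\backslash\HH$ in $(0,\frac14)$, and $s_1=\frac12$ if there is none, as for the modular group. Risager and S\"odergren \cite{RS} treated higher dimensions, with the same rate in dimension two. Marklof and Vinogradov \cite{MV} obtained all local statistics at the mean spacing.

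By Theorem \ref{T2} below, \eqref{R2} is the same limit as in these papers. The function denoted $R_2(x)$ in \cite{KK} is our $wR_2(x/w)$, and it is shown there that
\begin{equation}\label{ends}
\lim_{x\to0}\frac{R_2(x)}x=\frac{wV}\pi\sum_{q\in\OO\setminus\{i\}}\frac1{e^{2r_q}-1},\qquad
\lim_{x\to\infty}\frac{R_2(x)}x=1 .
\end{equation}
Thus $\MM_I(Q,\delta)\asymp|I|\delta Q^4$. The first limit is positive, so the angles do not repel each other at the mean spacing. This raises two questions: how far below the mean spacing does the law hold, and in how short an arc? Our main result answers both.

Let $\delta=\delta(Q)\in(0,1]$ and $\eta=\eta(Q)\in(0,2\pi]$. We say that \emph{the law holds at $(\delta,\eta)$} if, for every fixed $\mu\in(0,1]$, we have $\NN_I(Q,\delta)/\MM_I(Q,\delta)\to1$ as $Q\to\infty$, uniformly over all arcs $I$ of length $\mu\eta$.

\begin{theorem}\label{T1}
{\rm(i)} If $\Gamma$ has cusps, the law holds at $(\delta,\eta)$ if and only if
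\[
\eta^2\min\{\delta Q^4,Q^2\}\to\infty .
\]
{\rm(ii)} If $\Gamma$ is cocompact, the law holds at $(\delta,\eta)$ if and only if
\[
\frac{\eta\,\delta Q^4}{\ln^2(2+\delta Q^4)}\to\infty\qquad\text{and}\qquad\frac{\eta\,Q^2}{\ln Q}\to\infty .
\]
\end{theorem}

For fixed $\eta$ both conditions reduce to $\delta Q^4\to\infty$. In a fixed arc, the law therefore holds as soon as the predicted number of pairs tends to infinity.

At and below the mean spacing we prove a quantitative statement for each individual arc. It involves the height $h(I)$ of the arc, defined in Section \ref{S2}. One always has $1\le h(I)\ll|I|^{-1}$, and $h(I)=1$ if $\Gamma$ is cocompact.

\begin{theorem}\label{T2}
Fix $\xi_0,\veps>0$. Put $\kappa=\min\{\frac13,1-s_1\}$, $n=|I|\delta Q^4$ and $\LL=\ln(2+\delta Q^4)$. Uniformly for $\delta Q^2\le\xi_0$ and for all arcs $I$ with $n\ge h(I)$,
\[
\NN_I(Q,\delta)=\MM_I(Q,\delta)+O\bigg(n\Big(\frac n{h(I)}\Big)^{-\kappa+\veps}+\sqrt n\,\LL+\LL^2\bigg).
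\]
\end{theorem}

\begin{cor}\label{C1}
For $\Gamma=\mathrm{PSL}_2(\Z)$, $\delta Q^2\le\xi_0$ and $|I|^2\delta Q^4\ge2\pi$,
\[
\NN_I(Q,\delta)=\frac{3|I|Q^2}{4\pi}\,R_2^{\mathfrak A}\Big(\frac{3\delta Q^2}{4\pi}\Big)\Big(1+O\big((|I|^2\delta Q^4)^{-1/3+\veps}\big)\Big).
\]
\end{cor}

With $I$ and $\delta Q^2$ fixed, the error is $O(Q^{4/3+\veps})$. This matches Selberg's exponent for the number of points in a disc \cite[Ch.~12]{Iw}. We do not claim that this exponent is optimal.

\begin{cor}\label{C2}
Let $\Delta(Q)$ be the least nonzero distance between the angles $\theta_p$ with $p\in\OO$ and $\|p\|\le Q$. Then $\Delta(Q)\asymp Q^{-4}$. For the modular group,
\[
\liminf_{Q\to\infty}Q^4\Delta(Q)=6+2\sqrt5 .
\]
\end{cor}

Unlike \cite{BPPZ,KK}, we have left out pairs $p\ne q$ with $\theta_p=\theta_q$. The half-turns show that the points of $\OO$ on a ray from $i$ are equally spaced. Summing over the first point of each ray, one finds that the number of such pairs is $\asymp Q$. They are negligible at the mean spacing, but must be removed when $\delta\ll Q^{-3}$.

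We now outline the proof. Following \cite{BPPZ}, we sort the pairs $(p,q)$ into $\Gamma$-orbits and count each orbit separately. The difficulty at small scales is to bound the pairs with $d(p,q)$ large, which form nearly collinear triples with $i$. In Section \ref{S3} we use reciprocity in two ways. First, the trace of $\iota_i\iota_q\iota_p$ measures the failure of collinearity, and nonzero traces in a lattice stay away from $0$. Second, a pair can be slid along its closed geodesic to a position where packing arguments are sharp.

Section \ref{S4} counts lattice points in narrow sectors with the exponent $\frac23$. It uses the differential equation given by the Casimir operator, as in Ratner \cite{Ra}, Burger \cite{Bu} and, for circles, Corso and Ravotti \cite{CR}. The resolvent is bounded as in Goldfeld and Sarnak \cite{GS}. The role of the height, and the square root threshold in Theorem \ref{T1}(i), have their models in Str\"ombergsson's work on horocycles \cite{St1,St2}. Theorem \ref{T2} and the corollaries are proved in Section \ref{S5}, and Theorem \ref{T1} in Section \ref{S6}.

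\section{Coordinates and heights}\label{S2}

This section fixes notation and records how often an arc can be high in a cusp. Implied constants may depend on $\Gamma$ and $\veps$. We write
\[
X=Q^2,\qquad\xi=\delta X,\qquad N=\delta X^2,\qquad n=|I|N .
\]
Let $k_\theta$ be the counterclockwise rotation by $\theta$ about $i$. Let $b(y,v)$ be the map $z\mapsto y(z+v)$, and let $a_t=b(e^t,0)$. Each element of $G$ is uniquely of the form $k_\theta b(y,v)$. The measure $d\theta\,dy\,dv$ is a Haar measure, for which $\Gamma\backslash G$ has volume $2\pi V$.

For a parabolic fixed point $\mathfrak c$, let $y_{\mathfrak c}(z)=\operatorname{Im}\sigma_{\mathfrak c}^{-1}z$, where $\sigma_{\mathfrak c}$ is a scaling matrix. The horoballs $\{y_{\mathfrak c}>1\}$ are disjoint (see \cite[Ch.~2]{Iw}). If $\theta_{\mathfrak c}$ is the direction of $\mathfrak c$ seen from $i$, then
\begin{equation}\label{cusp}
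y_{\mathfrak c}(k_\theta a_ti)=\frac{y_{\mathfrak c}(i)}{e^{-t}+2\sinh t\,\sin^2\frac12(\theta-\theta_{\mathfrak c})}.
\end{equation}
Set $\hgt(z)=\max\{1,\max_{\mathfrak c}y_{\mathfrak c}(z)\}$, and $\hgt(g)=\hgt(gi)$ for $g\in G$. The function $\ln\hgt$ is $\Gamma$-invariant and $1$-Lipschitz. For an arc $I$ with midpoint $\theta$ define
\[
z_I=k_\theta a_{\ln(2\pi/|I|)}\,i,\qquad h(I)=\hgt(z_I).
\]

We use two standard packing bounds. Since $\OO$ is uniformly discrete, the number of its points within bounded distance of a circular arc of radius $r$ and angle $\psi$, with any center, is
\begin{equation}\label{P1}
O(1+\psi e^r).
\end{equation}
Since a unit disc contains $\gamma z$ for $O(\hgt(z))$ elements $\gamma\in\Gamma$, we also have
\begin{equation}\label{P2}
\#\{\gamma\in\Gamma:d(\gamma z,z')\le r\}\ll e^r\min\{\hgt(z),\hgt(z')\}.
\end{equation}

The next lemma is a form of the non-divergence estimate of Dani and Margulis.

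\begin{lemma}\label{L3}
There is a constant $C_0$ with the following property. If $I$ is cut into $m\ge C_0h(I)$ equal arcs $J$, then for every $H\ge1$ the proportion of these arcs with $h(J)>H$ is $O(H^{-1/2})$.
\end{lemma}

\begin{proof}
Let $e^t=2\pi m/|I|$. For $\theta\in J$ we have $\hgt(k_\theta a_t)\asymp h(J)$. So it suffices to show that the set of $\theta\in I$ with $\hgt(k_\theta a_t)>H$ has measure $O(H^{-1/2}|I|)$ for $H\ge H_0=\hgt(i)$.

By \eqref{cusp}, the set $U_{\mathfrak c}(H)=\{\theta:y_{\mathfrak c}(k_\theta a_ti)>H\}$ is an arc centered at $\theta_{\mathfrak c}$, possibly empty. Writing $l=|U_{\mathfrak c}(H_0)|$, we have $|U_{\mathfrak c}(H)|\ll H^{-1/2}l$ and $l^2\ll y_{\mathfrak c}(i)e^{-t}$. If $U_{\mathfrak c}(H_0)$ meets $I$ and $l\ge|I|$, then \eqref{cusp} gives
\[
h(I)\ge y_{\mathfrak c}(z_I)\gg y_{\mathfrak c}(i)|I|/l^2\gg m,
\]
which is false for large $C_0$. The arcs $U_{\mathfrak c}(H_0)$ are disjoint, so those meeting $I$ have total length at most $3|I|$. The lemma follows.
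\end{proof}

\section{Close pairs along reciprocal geodesics}\label{S3}

In this section and in Section \ref{S5} we assume that $\xi\le\xi_0$ and that $Q$ is large, and constants may depend on $\xi_0$. Our aim here is to bound the pairs that will not be counted spectrally.

An ordered pair of distinct points has unique coordinates $(\theta,x,y,L)$ with
\[
p=k_\theta(x+iy),\qquad q=k_\theta(x+iLy),\qquad L=e^{d(p,q)}.
\]
The geodesic from $p$ to $q$ ends in the direction $\theta$, and passes at distance $\sinh^{-1}|x|$ from $i$. The Cayley transform gives
\begin{equation}\label{polar}
\|p\|^2=\frac{x^2+y^2+1}y,\qquad2\sinh r_p\;e^{i(\theta_p-\theta)}=\frac{x^2+y^2-1-2ix}y,
\end{equation}
and the same for $q$ with $Ly$ in place of $y$. Hence
\begin{equation}\label{trace}
2\sinh r_p\sinh r_q\,|\sin(\theta_q-\theta_p)|=|x|(L-L^{-1})=|\tr(\iota_i\iota_q\iota_p)| .
\end{equation}
The second equality is the classical trace formula for three half-turns. To check it, take $\theta=0$, so that $\iota_q\iota_p=\left(\begin{smallmatrix}L&x(L^{-1}-L)\\0&L^{-1}\end{smallmatrix}\right)$.

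Call $(p,q)\in(\OO\setminus\{i\})^2$ a \emph{close pair} if
\begin{equation}\label{close}
\|p\|\le\|q\|\le Q,\qquad0<|\theta_q-\theta_p|\le\delta .
\end{equation}

\begin{lemma}\label{L4}
Every close pair satisfies
\begin{gather}
\|p\|^2\asymp y,\qquad y\le X/L,\qquad|x|\ll\delta y^2,\qquad|\theta_p-\theta|\ll\delta,\label{geom}\\
|x|\gg1/L,\qquad L\ll N.\label{gap}
\end{gather}
\end{lemma}

\begin{proof}
By discreteness, $r_p\gg1$ and $L-L^{-1}\gg L$. The inequality $\|p\|\le\|q\|$ means $x^2+1\le Ly^2$. Thus $Ly\le\|q\|^2\le2Ly$, so $y\le X/L$. Now \eqref{trace} gives
\begin{equation}\label{xx}
|x|\ll\delta(x^2+y^2+1).
\end{equation}

We claim that $x^2+1\ll y^2$ and $x^2+y^2>1$. As $x\ne0$, this is clear if $x^2+1\le y^2$. Otherwise the foot $k_\theta(x+i\sqrt{x^2+1})$ of the perpendicular from $i$ lies between $p$ and $q$. The length $d$ of that perpendicular then satisfies $\tanh d\ge\tanh r_p\cos\delta$, so $|x|\gg1$. By \eqref{xx} we get $|x|\gg1/\delta$. Since $x^2/y\le X$, it follows that $|x|/y\ll\xi_0$. This proves the claim. The rest of \eqref{geom} now follows from \eqref{xx} and \eqref{polar}.

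The elliptic elements of $\Gamma$ have bounded order, so nonzero traces in $\Gamma$ are bounded away from $0$. By \eqref{trace} and \eqref{geom}, $1/L\ll|x|\ll N/L^2$. This gives \eqref{gap}.
\end{proof}

A pair of points of $\OO$ generates the \emph{chain} $p_j=k_\theta(x+iL^jy)$, $j\in\Z$, considered up to a shift of the index. All its points belong to $\OO$, because $\iota_{p_j}$ interchanges $p_{j-1}$ and $p_{j+1}$. The numbers $\theta,x,L$ depend only on the chain. For $B\ge1$, let $\CC(B,u)$ be the number of chains with $\theta\in I$, $B\le L<2B$ and $0<|x|\le u$.

\begin{lemma}\label{L5}
With $m$ running over the powers of $2$ with $1\le m\ll Bu+\sqrt B$,
\[
\CC(B,u)\ll\ln2B+|I|Bu\ln2B+|I|\sqrt B+\sum_m\min\{|I|Bm,\,Bu/m\}.
\]
\end{lemma}

\begin{proof}
Let $y_1=\max\{u,B^{-1/2}\}$. Each chain has a point $p=k_\theta(x+iy)$ with $y_1\le y<2By_1$. Suppose that $y_0\le y<2y_0$ with $y_0$ a power of $2$, and put $m=\max\{y_0,1/y_0\}$. Since $|x|\le y$, the point $p$ lies within bounded distance of $k_\theta(iy_0)$. By \eqref{P1} there are $O(1+|I|m)$ choices for $p$. Also $p\ne i$, so $\sinh r_p\asymp m$.

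Fix $p$, and let $\psi$ be the angle at $p$ from $[p,i]$ to the direction of the chain. We have $\sinh r_p|\sin\psi|=|x|\le u$, so $\psi$ lies in two arcs of length $O(u/m)$. Next regard $\psi$ as a function of the endpoint $\theta$. Its derivative is the Poisson kernel $\operatorname{Im}k_{-\theta}p=y$. The $\theta\in I$ with $y_0\le y<2y_0$ form $O(1)$ arcs, so $\psi$ also lies in $O(1)$ arcs of length $O(|I|m)$.

The chain is determined by $p$ and its successor. Applying \eqref{P1} with center $p$, the number of chains belonging to $y_0$ is
\[
\ll(1+|I|m)\big(1+B\min\{|I|m,u/m\}\big)\le1+|I|m+|I|Bu+B\min\{|I|m,u/m\}.
\]
There are $O(\ln2B)$ values of $y_0$. The corresponding values of $m$ have sum $\ll By_1+1/y_1\ll Bu+\sqrt B$. The lemma follows.
\end{proof}

\begin{proposition}\label{P6}
For $Z\ge1$, the number of close pairs with $\theta\in I$ and $y\le X/Z$ is
\[
\ll\frac{n\ln2Z}Z+\sqrt n\,\LL+\LL^2 .
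\]
\end{proposition}

\begin{proof}
Consider the pairs with $B\le L<2B$, where $B\ll N$ is a power of $2$. Put $D=\max\{B,Z\}$ and $u_j=C4^{-j}N/D^2$. For a suitable constant $C$, Lemma \ref{L4} shows that $u_{j+1}<|x|\le u_j$ for some $j$ with $0\le j\ll\LL$. By \eqref{geom} we then have $2^{-j}X/D\ll y\le X/D$. A chain with this value of $j$ therefore contains $O(1+j/\ln2B)$ of our pairs as consecutive points. So the number of pairs is
\[
\ll\CC(B,u_0)+\frac1{\ln2B}\sum_{1\le j\ll\LL}\CC(B,u_j).
\]

We insert Lemma \ref{L5} and sum over $B$. The first term of the lemma contributes $O(\LL^2)$. The second contributes
\[
\ll n\sum_B\frac{B\ln2B}{\max\{B,Z\}^2}\ll\frac{n\ln2Z}Z .
\]
The third contributes $\ll|I|\sqrt N\LL\ll\sqrt n\,\LL$. In the fourth we sum over $B$ first. For fixed $j$ and $m$,
\[
\sum_B\min\Big\{|I|Bm,\frac{4^{-j}N}{Bm}\Big\}\ll2^{-j}\sqrt n .
\]
Since $m$ takes $O(\LL)$ values, the total is again $O(\sqrt n\,\LL)$.
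\end{proof}

\section{Lattice points in narrow sectors}\label{S4}

The goal of this section is Proposition \ref{P8}. The half-turns play no role here.

\subsection{Averages over circular arcs}
Let $G$ act on $L^2(\Gamma\backslash G)$ by $(g\cdot\phi)(g')=\phi(g'g)$. We use the Lie algebra elements
\[
\sH=\tfrac12\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right),\qquad
\sE=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),\qquad
\sF=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right),\qquad
\sW=\tfrac12(\sE-\sF),
\]
so that $k_\theta=\exp(\theta\sW)$. The Casimir operator $\Omega=\sH^2+\sH+\sF\sE$ is self-adjoint and commutes with $G$. Write the orthogonal complement of the constants as $\mathcal H_1\oplus\mathcal H_2$, where $\mathcal H_2$ is the spectral subspace of $\Omega$ for the interval $(-\frac14,0)$. On $\mathcal H_2$ the spectrum consists of finitely many numbers $s(s-1)$ with $\frac12<s\le s_1$.

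We recall the decay of matrix coefficients \cite{Ra}. Take $s=\frac12$ on $\mathcal H_1$ and $s=s_1$ on $\mathcal H_2$. For $\phi,\phi'$ in either space and $t\ge0$,
\begin{equation}\label{mix}
|\langle a_t\cdot\phi,\phi'\rangle|\ll e^{(s-1+\veps/2)t}\sum_{j\le3}\|\sW^j\phi\|\sum_{j\le3}\|\sW^j\phi'\| .
\end{equation}

A smooth function $\alpha$ is \emph{adapted} to an arc $J$ if it is supported in $J$ and satisfies $\alpha\ll1$ and $\alpha'\ll|J|^{-1}$. With $t_0=\ln(2\pi/|J|)$, put
\[
A_\phi(t)=\frac1{|J|}\int\alpha(\theta)\phi(k_\theta a_{t_0+t})\,d\theta,\qquad
\mathcal S_T(\phi)=\sum_{j\le3,\ l\le1}T^{-j-l}\|\sH^l\sE^j\phi\| .
\]

\begin{lemma}\label{L7}
Let $\phi$ be a smooth vector orthogonal to the constants. For $T\ge1$ and $t\ge1+\ln T$,
\[
A_\phi(t)\ll h(J)^{1/2}\,T^{1/2}\mathcal S_T(\phi)\,e^{(\veps-1)t}\big(T^{1/2}e^{t/2}+e^{s_1t}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\veps$ is small and that $\phi$ lies in $\mathcal H_1$ or in $\mathcal H_2$. Let $s$ be as in \eqref{mix}.

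\emph{Step 1: a non-uniform bound.} Let $f=\int\alpha(\theta)\,k_\theta a_{t_0+t}\cdot\phi\,d\theta$. The operator $\Omega+2\sW^2$ is elliptic, so $|f(1)|\ll\|f\|+\|\Omega f\|+\|\sW^2f\|$. Here $\Omega$ acts on $\phi$ and $\sW^2$ acts on $\alpha$. Estimating the three norms by duality and \eqref{mix} gives
\[
A_\phi(t)=O_{\phi,\alpha}(e^{(s-1+\veps/2)t}).
\]
The same holds for all derivatives of $A_\phi$, since $A_\phi'=A_{\sH\phi}$.

Fix a smooth function $\chi$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. On the line $\operatorname{Re}\sigma=s+\veps$ define
\[
\widehat A_\phi(\sigma)=\int\chi(t)e^{(1-\sigma)t}A_\phi(t)\,dt .
\]
The integrand is a Schwartz function. This justifies the integrations by parts and the inversion below.

\emph{Step 2: a mean square bound.} We claim that for $m\ge0$,
\begin{equation}\label{ms}
\frac1{|J|}\int_m^{m+1}\!\!\int_J|\phi(k_\theta a_{t_0+t})|^2\,d\theta\,dt\ll h(J)\big(\|\phi\|^2+\|\sE\phi\|^2\big).
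\end{equation}
Indeed, $|\phi(g)|^2\ll\int_0^1(|\phi|^2+|\sE\phi|^2)(g\,b(1,v))\,dv$. So the left side is $\ll e^{-m}\int_U(|\phi|^2+|\sE\phi|^2)\,dg$, for a set $U\subset G$ such that $Ui$ lies within distance $m+O(1)$ of $z_J$. By \eqref{P2}, the map $U\to\Gamma\backslash G$ has multiplicity $O(h(J)e^m)$. This proves \eqref{ms}.

\emph{Step 3: the resolvent.} At the point $k_\theta a_\tau$ we have $\sF=e^{-2\tau}\sE-2e^{-\tau}\partial_\theta$. Integration by parts in $\theta$ gives, for $t\ge0$,
\[
A_{\Omega\phi}(t)=A_\phi''(t)+A_\phi'(t)+O\bigg(\frac{e^{-t}}{|J|}\int_J\big(|\sE\phi|+|\sE^2\phi|\big)(k_\theta a_{t_0+t})\,d\theta\bigg).
\]
Integration by parts in $t$ gives
\[
\int\chi e^{(1-\sigma)t}(A_\phi''+A_\phi')\,dt=\sigma(\sigma-1)\widehat A_\phi(\sigma)+\int_0^1\big((1-2\sigma)\chi'+\chi''\big)e^{(1-\sigma)t}A_\phi\,dt .
\]
Put $\Omega_\sigma=\Omega-\sigma(\sigma-1)$. These two identities and \eqref{ms} yield
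\[
\widehat A_{\Omega_\sigma\phi}(\sigma)\ll|\sigma|\,h(J)^{1/2}\sum_{j\le3}\|\sE^j\phi\| .
\]
On our line, the distance from $\sigma(\sigma-1)$ to the spectrum of $\Omega$ is $\gg|\sigma|$ on $\mathcal H_1$, and $\gg|\sigma|^2$ on $\mathcal H_2$. The bounded operator $\Omega_\sigma^{-1}$ commutes with $G$, so it preserves smooth vectors and commutes with $\sE$. Replacing $\phi$ by $\Omega_\sigma^{-1}\phi$, we get
\begin{equation}\label{res}
\widehat A_\phi(\sigma)\ll|\sigma|^{-c}\,h(J)^{1/2}\sum_{j\le3}\|\sE^j\phi\|,
\end{equation}
where $c=0$ on $\mathcal H_1$ and $c=1$ on $\mathcal H_2$.

\emph{Step 4: inversion.} Fix $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$ and $\int\beta=1$. Average the identity $A_\phi(t)=A_{a_{-u}\cdot\phi}(t+u)$ against $\beta(u)$, and apply Fourier inversion. For $t\ge1$ this gives
\[
A_\phi(t)=\frac1{2\pi i}\int_{(s+\veps)}e^{(\sigma-1)t}\widehat A_{\phi^\sigma}(\sigma)\,d\sigma,\qquad
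\phi^\sigma=\int\beta(u)e^{(\sigma-1)u}\,a_{-u}\cdot\phi\,du .
\]
We have $\sE(a_{-u}\cdot\phi)=e^u\,a_{-u}\cdot\sE\phi$. Plancherel's theorem in $u$ therefore shows that
\[
\int_{(s+\veps)}\Big(1+\frac{|\sigma|^2}{T^2}\Big)\|\sE^j\phi^\sigma\|^2\,|d\sigma|\ll\|\sE^j\phi\|^2+T^{-2}\|\sH\sE^j\phi\|^2 .
\]
By \eqref{res} and the Cauchy--Schwarz inequality,
\[
A_\phi(t)\ll h(J)^{1/2}\,T^{(1-c)/2}e^{(s-1+\veps)t}\sum_{j\le3,\ l\le1}T^{-l}\|\sH^l\sE^j\phi\| .
\]
Finally replace $(\phi,t)$ by $(a_{\ln T}\cdot\phi,\,t-\ln T)$. The left side is unchanged and the sum becomes $\mathcal S_T(\phi)$. The exponential grows by a factor at most $T^{1-s}\le T^{1/2}$. This proves the lemma.
\end{proof}

\subsection{Sharp cutoffs}
Fix a compact rectangle $\mathcal K$ in the half-plane $\{(y,v):y>0\}$. Let $\BB\subset\mathcal K$ be defined by a bounded number of polynomial inequalities of bounded degree. Its boundary lies on an algebraic curve of bounded degree, so it meets $O(S)$ squares of a grid of mesh $1/S$. Hence
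\begin{equation}\label{bdry}
\area\{(y,v):\operatorname{dist}((y,v),\partial\BB)\le3/S\}\ll1/S\qquad(S\ge1).
\end{equation}

\begin{proposition}\label{P8}
Let $g\in G$ and $Y=|I|e^t$, and suppose that $\Lambda=Y/h(I)\ge1$. The number of $\gamma\in\Gamma$ such that $\gamma g=k_\theta a_tb(y,v)$ with $\theta\in I$ and $(y,v)\in\BB$ is
\[
\frac{Y\area(\BB)}{2\pi V}+O\big(\hgt(g)^{1/2+\veps}\,Y\Lambda^{-\kappa+\veps}\big).
\]
\end{proposition}

\begin{proof}
We first show that for an arc $J$ with $|J|\le1$ and $Y_J=|J|e^t\gg1$, the error is
\begin{equation}\label{raw}
\ll\big(h(J)\hgt(g)\big)^{1/2}\,Y_J^{1-\kappa+\veps}.
\end{equation}
If $Y_J\asymp1$, this follows from \eqref{P2}. So let $Y_J$ be large, and let $T\asymp Y_J^{1/3}$ be a power of $2$. Write $\gamma g=k_{\theta_\gamma}a_tb_\gamma$, identifying $b(y,v)$ with $(y,v)$.

Let $f$ be smooth and supported in a fixed compact neighborhood of $\mathcal K$. Put $\sW_t=e^{-2t}\sE-\sF$, so that $a_t\exp(u\sW_t)=k_{2ue^{-t}}a_t$. For $b$ in that neighborhood and $0<u<1$, the map $(b,u)\mapsto b^{-1}\exp(u\sW_t)$ is a chart of $G$, with derivative bounds uniform in $t\ge0$. With $\beta$ as above, define
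\[
\Phi_f\big(b^{-1}\exp(u\sW_t)\big)=f(b)\beta(u),\qquad\phi_f(g')=\sum_{\gamma\in\Gamma}\Phi_f(g^{-1}\gamma g'),
\]
where $\Phi_f=0$ outside the chart. Unfolding shows that $\phi_f$ has mean value $\frac1{\pi V}\iint f\,dy\,dv$. It also shows that, for any smooth $\alpha$,
\begin{equation}\label{unfold}
\frac{e^t}2\int\alpha(\theta)\phi_f(k_\theta a_t)\,d\theta=\sum_{\gamma\in\Gamma}f(b_\gamma)\int\alpha(\theta_\gamma+2ue^{-t})\beta(u)\,du .
\end{equation}
By \eqref{P2}, the sum defining $\phi_f$ has $O(\hgt(g))$ nonzero terms at each point. Hence, for every left-invariant differential operator $\mathsf D$,
\begin{equation}\label{L2}
\|\mathsf D\phi_f\|\ll\hgt(g)^{1/2}\|\mathsf D\Phi_f\|_{L^2(G)}.
\end{equation}

Let $\BB^\pm$ be obtained from $\BB$ by adding or removing the $1/T$-neighborhood of $\partial\BB$. Let $f^\pm_S$ be the convolution of the indicator of $\BB^\pm$ with a nonnegative mollifier of radius $1/S$. Then $f_T^-\le\mathbf 1_\BB\le f_T^+$. For a fixed large power $S_0$ of $2$, write
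\[
f^\pm_T=f^\pm_{S_0}+\sum_{S=2S_0,4S_0,\dots,T}(f^\pm_S-f^\pm_{S/2}).
\]
The term $f$ with index $S$ has $j$-th derivatives $O(S^j)$. By \eqref{bdry}, its support has area $O(1/S)$. So \eqref{L2} gives
\[
S^{1/2}\mathcal S_S(\phi_f)\ll\hgt(g)^{1/2}.
\]

Next choose smooth functions $\alpha^\pm$ with values in $[0,1]$ and derivative $O(T/|J|)$. We require that they agree with $\mathbf 1_J$ except within $O(|J|/T)$ of the endpoints of $J$, and that $\alpha^-(\theta')\le\mathbf 1_J(\theta)\le\alpha^+(\theta')$ whenever $|\theta'-\theta|\le2e^{-t}$. This is possible since $2e^{-t}\le|J|/T$. The count lies between the two values of \eqref{unfold} for $(\alpha^\pm,f^\pm_T)$.

Decompose $\alpha^\pm$ dyadically according to the distance from the endpoints. This gives $O(\ln T)$ functions adapted to arcs $J'$ with $|J|/T\ll|J'|\ll|J|$. We have $d(z_J,z_{J'})\le\ln(|J|/|J'|)+O(1)$, and hence $h(J')Y_{J'}\ll h(J)Y_J$. Also $Y_{J'}\gg T^2$, so Lemma \ref{L7} applies with parameter $S$ to $\phi_f$ minus its mean. Each pair $(J',S)$ contributes to \eqref{unfold} an error
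\begin{align*}
&\ll\big(h(J')\hgt(g)\big)^{1/2}Y_{J'}^\veps\big(S^{1/2}Y_{J'}^{1/2}+Y_{J'}^{s_1}\big)\\
&\ll\big(h(J)\hgt(g)\big)^{1/2}Y_J^\veps\big(Y_J^{2/3}+Y_J^{s_1}\big).
\end{align*}
There are $O(\ln^2T)$ such pairs. The mean values add up to $Y_J\area(\BB)/(2\pi V)+O(Y_J/T)$. This proves \eqref{raw}.

Now cut $I$ into $m\asymp h(I)$ equal arcs $J$, with $m\ge\max\{7,C_0h(I)\}$. Then $Y_J\asymp\Lambda$. By Lemma \ref{L3}, the proportion of arcs with $h(J)>(\Lambda\hgt(g))^2$ is $O(1/(\Lambda\hgt(g)))$. By \eqref{P2}, each of them contributes $O(\hgt(g)Y_J)$, for a total of $O(Y/\Lambda)$. Over the other arcs, Lemma \ref{L3} gives $\sum_Jh(J)^{1/2}\ll m\ln(2\Lambda\hgt(g))$. Summing \eqref{raw} over them completes the proof.
\end{proof}

\section{Pair correlation at and below the mean spacing}\label{S5}

\subsection{Proof of Theorem \ref{T2}}\label{S51}
We begin with the main term. The number $X\Psi_\xi(L)$ is the area of the region
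\[
\DD_L=\bigg\{(y,v):\ v^2\le L,\quad\frac{2(L^2-1)|v|}{\delta(1+v^2)(L^2+v^2)}\le y\le\frac{XL}{L^2+v^2}\bigg\}.
\]
Let $L=e^{r_q}$ with $q\in\OO\setminus\{i\}$. On $\DD_L$ we have $L|v|\ll1+v^2$. Together with $v^2\le L$, this forces $v\ll1$. Therefore
\begin{equation}\label{DL}
\DD_L\subset\{(y,v):y\le X/L,\ |v|\ll\delta y\}.
\end{equation}
The part of $\DD_L$ with $y\le X/Z$ thus has area $O(N/\max\{L,Z\}^2)$. By \eqref{P1},
\begin{equation}\label{tail}
\sum_{q\in\OO\setminus\{i\}}\area\big(\DD_{e^{r_q}}\cap\{y\le X/Z\}\big)\ll N/Z .
\end{equation}
In particular $\MM_I(Q,\delta)\ll n$.

Let $I^\pm$ be arcs concentric with $I$, of suitable lengths $|I|\pm O(\delta)$. By \eqref{geom}, $\NN_I(Q,\delta)$ is at most the number of close pairs with $\theta\in I^+$. It is at least the number of close pairs with $\theta\in I^-$ and $\|p\|<\|q\|$. Note that $\delta/|I|=\xi^2/n\ll1/n$.

If $\Lambda=n/h(I)$ is bounded, the theorem follows from Proposition \ref{P6} with $Z=1$. Otherwise $h(I^\pm)\asymp h(I)$, and passing from $I$ to $I^\pm$ changes the main term by $O(1)$. It therefore suffices to count close pairs with $\theta\in I$. The argument is the same with the strict inequality $\|p\|<\|q\|$.

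Let $Z$ be the largest power of $2$ with $Z^2\le\Lambda$. The pairs with $y\le X/Z$ give an admissible error by Proposition \ref{P6}. We split the others into the ranges
\[
\frac X{2P}<y\le\frac XP,\qquad P=1,2,4,\dots,Z/2 .
\]
In such a range $L<2P$.

The group $\Gamma$ acts freely on ordered pairs of distinct points of $\OO$. Each orbit contains exactly $w$ pairs of the form $(i,q)$. Fix $q$ with $L=e^{r_q}<2P$; there are $O(P)$ choices. The coordinates of the pair $(\gamma i,\gamma q)$ are determined by $\gamma k_{\theta_q}=k_\theta b(y,v)$ and $x=vy$. Substitute $y=Xy'/P$ and $v=\xi v'/P$. The relation becomes
\begin{equation}\label{rescale}
\gamma g=k_\theta a_tb(y',v'),\qquad e^t=N/P^2,\qquad g=k_{\theta_q}a_{\ln(\xi/P)} .
\end{equation}
The point $gi$ lies on the geodesic through $i$ and $q$. It is within distance $r_q/2$ of the chain generated by these two points, so
\begin{equation}\label{htg}
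\hgt(g)\ll P^{1/2},
\end{equation}
however small $\xi$ may be.

By \eqref{geom}, close pairs have $(y',v')\in(\frac12,1]\times[-C,C]$ for a constant $C$. By \eqref{DL}, we may take $C$ so that the same holds for the points of $\DD_L$ in our range. Let $\BB$ be the part of this rectangle where \eqref{close} holds. By \eqref{polar}, it is defined by boundedly many polynomial inequalities of bounded degree. So Proposition \ref{P8} applies with $Y=n/P^2$. The errors add up to
\[
\ll\sum_PP\cdot P^{1/4+\veps}\,\frac n{P^2}\Big(\frac\Lambda{P^2}\Big)^{-\kappa+\veps}\ll n\Lambda^{-\kappa+\veps},
\]
because $2\kappa<\frac34$.

It remains to find the area of $\BB$. In the rectangle we have $v\ll1$ and $y^2\ge X^2/Z^2\gg X$. By \eqref{polar} and \eqref{trace}, the squared norm of the second point of the pair and the angle between the two points are, up to factors $1+O(1/X)$,
\[
\frac{y(L^2+v^2)}L\qquad\text{and}\qquad\frac{2(L^2-1)|v|}{y(1+v^2)(L^2+v^2)} .
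\]
The ordering of the two norms reads $v^2\le L-y^{-2}$. Thus the conditions defining $\BB$ are those defining $\DD_L$, up to factors $1+O(1/X)$. Since $dy\,dv=e^t\,dy'dv'$,
\[
e^t\area(\BB)=\area\big(\DD_L\cap\{X/(2P)<y\le X/P\}\big)+O(e^t/X).
\]
Multiply by $|I|/(2\pi wV)=\varrho|I|/\pi$, and sum over $q$ and $P$. By \eqref{R2} and \eqref{tail}, the result is $\MM_I(Q,\delta)+O(n/Z+n/X)$. As $n\ll X$, this proves Theorem \ref{T2}. \qed

\subsection{Proof of the corollaries}
For the modular group $\kappa=\frac13$ and $h(I)\le2\pi/|I|$. Also $n=(|I|^2N)^{1/2}N^{1/2}$, so $\LL/\sqrt n\ll(|I|^2N)^{-1/3}$. Since $\MM_I\asymp n$, Corollary \ref{C1} follows.

We turn to Corollary \ref{C2}. By \eqref{gap} there are no close pairs when $N$ is a small constant. By Theorem \ref{T2} there are some when $N$ is a large constant. Hence $\Delta(Q)\asymp Q^{-4}$.

For a pair realizing $\Delta(Q)$, Lemma \ref{L4} gives $L\ll1$, $|x|\asymp1$ and $y\asymp X$. So $\|q\|^2\sim L\|p\|^2$, and \eqref{trace} yields
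\begin{equation}\label{mingap}
\|q\|^4\,|\theta_q-\theta_p|\sim2L\,|\tr(\iota_i\iota_q\iota_p)| .
\end{equation}
Now let $\Gamma=\mathrm{PSL}_2(\Z)$. Then $L+L^{-1}$ is an integer greater than $2$, so $L\ge\frac12(3+\sqrt5)$. The trace in \eqref{mingap} is a nonzero integer. It is not $\pm1$, because the surjection $\Gamma\to\Z/3\Z$ kills every involution and no element of order three. So the right side of \eqref{mingap} is at least $6+2\sqrt5$.

Both bounds are attained by the chain through $1+i$ and $2+i$. Indeed, there $L+L^{-1}=3$, and $\iota_i\iota_{1+i}\iota_{2+i}$ is the translation $z\mapsto z-3$. Relation \eqref{mingap} also holds for consecutive points $p,q$ going to infinity along this chain. Taking $Q=\|q\|$ completes the proof. \qed

\section{The exact range of the law}\label{S6}

We now prove Theorem \ref{T1}. In both directions we may pass to a sequence $Q\to\infty$ along which $\xi$ is bounded or tends to infinity. Recall from \eqref{ends} that $\MM_I\asymp n$.

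\subsection{Sufficiency}
The conditions are unchanged if $\eta$ is multiplied by a constant, so we may take $|I|=\eta$. For bounded $\xi$ they imply $n/h(I)\to\infty$ and $n/\LL^2\to\infty$, and Theorem \ref{T2} applies.

Suppose that $\xi\to\infty$. The conditions now imply, uniformly over arcs of length $\asymp\eta$, that
\begin{equation}\label{conds}
\eta X/h(I)\to\infty,\qquad\eta X/\ln X\to\infty,\qquad n/\ln^2X\to\infty .
\end{equation}
Fix $Z\ge2$. Consider the pairs counted by $\NN_I$ whose squared norms lie in dyadic ranges $A\le B$, in either order. Choose the point nearer to $i$ first, and apply \eqref{P1} twice. This bounds their number by
\[
(1+\eta A)(1+\delta B)+(1+\max\{\eta,\delta\}A)(1+\min\{\eta,\delta\}B)\ll1+\eta A+\delta B+\eta\delta AB .
\]
Summing over $A\ll X/Z$ and $B\ll X$, the pairs with $\min\{\|p\|^2,\|q\|^2\}\le X/Z$ number
\begin{equation}\label{inner}
\ll\frac{n\ln2Z}Z+\xi\ln X+\ln^2X=\frac{n\ln2Z}Z+o(n).
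\end{equation}

Let $\nu(J)$ be the number of $p\in\OO$ with $\theta_p\in J$ and $X/Z<\|p\|^2\le X$. By \eqref{P1}, $\nu(J)\ll_Z|J|X$ when $|J|X\ge1$. We claim that
\begin{equation}\label{sector}
\nu(J)\sim\varrho(1-Z^{-1})|J|X\qquad\text{as }|J|X/h(J)\to\infty .
\end{equation}
To see this, regard the $w$ elements $\gamma=k_\theta b(y,v)$ with $\gamma i=p$ as unit tangent vectors at $p$. They come in opposite pairs. Such a vector makes an acute angle with the outward radius exactly when $v^2<1-y^{-2}$. So at most $w/2$ of them satisfy this inequality, and at least $w/2$ satisfy its weak form. For these, $y\asymp_ZX$ and $\theta_p=\theta+O_Z(1/X)$ by \eqref{polar}. The region
\[
v^2\le1-y^{-2},\qquad X/Z<y(1+v^2)+1/y\le X
\]
has area $\sim\frac\pi2(1-Z^{-1})X$. Proposition \ref{P8} with $g=1$ and $e^t=X$ now gives \eqref{sector}.

Let $K\to\infty$ so slowly that $K=o(\xi)$ and $K=o(\eta X/h(I))$ uniformly in \eqref{conds}. Cut the circle into equal consecutive arcs $J_m$ of length $\sim K/X$. Call $J_m$ bad if $h(J_m)>\sqrt K$. The number of pairs not covered by \eqref{inner} is
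\[
\sum_{1\le l\le\delta/|J_1|}\ \sum_{J_m\subset I}\nu(J_m)\nu(J_{m+l})+O_Z\big(K(\eta X+\xi)\big),
\]
and the error term is $o(n)$. For each $l$, Lemma \ref{L3} shows that only a proportion $O(K^{-1/4})$ of the terms involve a bad arc. These terms are $O_Z(K^2)$, and \eqref{sector} applies to all the others. The sum is therefore $(\varrho^2(1-Z^{-1})^2+o(1))n$. Letting $Z\to\infty$, we get $\NN_I\sim\varrho^2n$. By \eqref{ends}, also $\MM_I\sim\varrho^2n$.

\subsection{Necessity}
Assume that the law holds at $(\delta,\eta)$, and let $|I|=\mu\eta$. The implied constants below do not depend on $\mu$.

First, $\eta N\to\infty$. Otherwise, for small $\mu$, we would have $\MM_I<\frac12$ along a subsequence, while $\NN_I$ is an integer.

Next fix one chain $(p_j)$ with $x\ne0$, and center $I$ at its endpoint $\theta$. The angles $\theta_{p_j}$ are distinct. For large $j$, \eqref{polar} gives $\|p_j\|^2\asymp L^j$ and $|\theta_{p_j}-\theta|\asymp L^{-2j}$. Put $d=\min\{\delta,|I|\}$. For a large constant $C$, any two indices with $Cd^{-1/2}\le L^j\le X/C$ give a pair counted by $\NN_I$. Hence
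\begin{equation}\label{cluster}
\ln^2(dX^2)\ll\NN_I\ll\mu\eta N\qquad\text{if }dX^2\to\infty .
\end{equation}

\smallskip
\emph{Case 1: $\xi$ is bounded.} Here $\delta/|I|=\xi^2/(\mu\eta N)\to0$, so $dX^2=N$. Since $\mu$ is arbitrary, \eqref{cluster} gives $\eta N/\LL^2\to\infty$. As $N\ll X$, this implies $\eta X/\ln X\to\infty$. This settles the cocompact case.

Suppose that $\Gamma$ has a cusp $\mathfrak c$, and that $\eta^2N$ is bounded along a subsequence. Center $I$ at $\theta_{\mathfrak c}$. By Proposition \ref{P6}, we can fix a power $Z$ of $2$, independent of $\mu$, so that the close pairs with $y\le X/Z$ contribute at most $\frac12\MM_I$ for large $Q$. Any other pair satisfies \eqref{rescale} with $\theta\in I^+$ and $N/Z^2\le e^t\le N$. By \eqref{htg} and \eqref{cusp},
\[
Z^{1/2}\gg\hgt(k_\theta a_t)\gg(Z^2/N+\mu^2)^{-1}.
\]
This is impossible for small $\mu$ and large $Q$. So $\NN_I\le\frac12\MM_I$, a contradiction. Thus $\eta^2N\to\infty$, which is the condition in (i).

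\smallskip
\emph{Case 2: $\xi\to\infty$.} Suppose that $\Gamma$ has a cusp $\mathfrak c$, and that $\eta^2X$ is bounded along a subsequence. Take $I=(\theta_{\mathfrak c},\theta_{\mathfrak c}+\mu\eta)$. If $p\in\OO$ has $\theta_p\in I$ and $\|p\|\le Q$, then \eqref{cusp} gives
\[
\hgt(i)=\hgt(p)\gg(e^{-r_p}+\mu^2)^{-1}.
\]
For small $\mu$ this confines $p$ to a fixed finite set. None of its points has its angle in $I$ once $Q$ is large. So $\NN_I=0$, a contradiction. Thus $\eta^2X\to\infty$.

Finally let $\Gamma$ be cocompact. Let $I$ contain the direction of a fixed point of $\OO\setminus\{i\}$. The corresponding ray carries $\gg\ln X$ points of $\OO$ of norm at most $Q$. By \eqref{sector}, each is the first member of $\gg\xi$ pairs. Hence $\xi\ln X\ll\mu\eta N$ for every $\mu$, which means that $\eta X/\ln X\to\infty$. Now $dX^2\ge X$ for large $Q$, and \eqref{cluster} gives $\eta N/\LL^2\to\infty$. The proof of Theorem \ref{T1} is complete. \qed

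\begin{remark}
Theorem \ref{T1} is false for a general base point $\omega$ in place of the center of a half-turn. Let $\Gamma$ be any lattice, and let $\omega_0$ lie on the axis of a hyperbolic element $\gamma$. Such points are dense. Fix a large $Q$ and take $\omega$ off the axis, very near $\omega_0$. The points $\gamma^j\omega$ lie on an equidistant curve, which meets every geodesic at most twice. So $\gg\ln Q$ of them have norm below $Q$ and distinct, arbitrarily close directions from $\omega$.

By Baire's theorem there is therefore a residual set of $\omega$ for which more than $(\ln Q)^{3/2}$ pairs occur at the scale $\delta=Q^{-4}\ln Q$, for arbitrarily large $Q$. The law predicts only $O(\ln Q)$ pairs.
\end{remark}

\end{document}
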